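# Stationarity Is Almost Free: A Universal Reduction for Online Contention Resolution and the Allocation of Reusable Resources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online contention resolution schemes (OCRSs) round a plan that is feasible in expectation into online decisions that are always feasible. They assume that a selected element stays selected. Aminian, Niazadeh, and Nuti (2026) showed that *stationary* OCRSs, whose output distribution does not depend on the arrival order, also handle resources that are returned and reused. They built such schemes for several constraints and asked how much stationarity costs in general.

We answer this question for all downward-closed constraints. Suppose every arrival order admits an $\alpha$-selectable scheme, even one that is told the order in advance. We prove that there is then an $\alpha/\Gamma(\alpha)$-selectable stationary OCRS, where $\Gamma=\Gamma(\alpha)\ge1$ solves $\Gamma^{\Gamma-1}=1/\alpha$. The loss does not depend on the size or structure of the environment. It equals $2$ at $\alpha=1/2$ and tends to $1$ as $\alpha\to1$. As $\alpha\to0$ it grows like $\ln(1/\alpha)/\ln\ln(1/\alpha)$, and we show that this order is optimal. The proof rests on a nested maximum-entropy principle in which each element has its own temperature.

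It follows that, under homogeneous Poisson arrivals, reusable products admit a constant approximation to the fluid relaxation exactly when the one-shot constraint admits a constant OCRS for small activation probabilities. For matroids we remove the loss altogether and obtain a $1/2$-selectable stationary OCRS, proving a conjecture of Aminian, Niazadeh, and Nuti. The same argument gives $1/(q+1)$ for every $q$-matchoid.

## 1. Introduction

Cloud platforms, rental marketplaces, and service networks allocate capacity that comes back. A request is admitted or turned away on arrival, holds its resources for a random time, and then releases them. At all times the requests in service must satisfy a constraint. This may be a capacity bound, a matching, a matroid, or a combination with no convenient structure.

The standard approach to Bayesian online allocation is to solve an ex-ante relaxation and round its solution online. When resources are not reused, the rounding step is an *online contention resolution scheme* (Alaei 2014; Feldman, Svensson, and Zenklusen 2021). Each element $e$ of a ground set is active independently with probability $x_e$, and elements are revealed one at a time. The scheme irrevocably selects a feasible set $S$ of active elements. It is $\alpha$-selectable if
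$$\mathbb P[e\in S]\ge\alpha x_e\qquad\text{for every element } e \text{ and every arrival order}.$$

Aminian, Niazadeh, and Nuti (2026), henceforth ANN, identified a property that lets this approach handle reuse. An OCRS is *stationary* (an S-OCRS) if $S$ has the same distribution under every arrival order. ANN turn S-OCRSs into policies for reusable products, and they construct S-OCRSs for matchings, knapsacks, and several classes of matroids. Two issues stand between these results and a general theory.

**(I) Reach.** Stationarity is a real restriction. ANN show that it lowers the optimal selectability for $2$-uniform matroids and for knapsacks, and they leave the size of the gap as an open problem. Their results leave open whether a class of environments could have constant OCRSs but no constant S-OCRSs.

**(II) Design.** Their main construction is the maximum-entropy distribution with prescribed marginals. They show that it fails for graphic matroids and for knapsacks, and each failure needs its own repair.

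### 1.1 Our conceptual contribution: “Nested maximum entropy”

A maximum-entropy distribution counts every element's entropy equally. Many cheap elements can therefore crowd out one valuable element. We instead reveal the elements in a fixed order, and weight the *conditional* entropy of each by a temperature that reflects its value. We call the maximizer a *nested Gibbs distribution*.

This construction singles out one order, so one would not expect it to be stationary. Our key observation is that **it is stationary whenever the temperatures increase along the order**. Its objective value can also be compared with the performance of any online algorithm for that one order. These two facts let us address the following questions.

> *(i) Can every OCRS be made stationary, and at what cost?*
>
> *(ii) Is there one construction that works in every feasibility environment?*
>
> *(iii) Which environments admit good policies for reusable products?*

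### 1.2 Our main technical contributions

For $\alpha\in(0,1]$, let $\Gamma(\alpha)$ be the unique $\Gamma\ge1$ with
$$(\Gamma-1)\ln\Gamma=\ln(1/\alpha),\qquad\text{and put}\qquad \psi(\alpha):=\alpha/\Gamma(\alpha),\quad\psi(0):=0 .$$
The function $\psi$ is continuous and increasing. It satisfies
$$\psi(\tfrac12)=\tfrac14,\qquad \psi(1-\varepsilon)=1-\sqrt\varepsilon-O(\varepsilon),\qquad \psi(\alpha)\sim\alpha\,\frac{\ln\ln(1/\alpha)}{\ln(1/\alpha)}\ \text{ as }\alpha\to0 .$$

**A universal reduction.** In every downward-closed environment, an $\alpha$-selectable OCRS implies a $\psi(\alpha)$-selectable S-OCRS (Theorem 1). The given scheme may know the order in advance. The resulting scheme does not need the order, and it works even if the order is chosen adaptively. So constant selectability is the same property in the known-order, unknown-order, adaptive, and stationary models.

**A matching separation.** There are environments with an $\alpha$-selectable OCRS in which every S-OCRS has selectability $O(\psi(\alpha))$, for $\alpha$ tending to zero (Theorem 2). The worst-case cost of stationarity is therefore $\Theta(\ln(1/\alpha)/\ln\ln(1/\alpha))$.

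**Matroids and matchoids.** Every matroid has a $1/2$-selectable S-OCRS, as ANN conjectured, and every $q$-matchoid has a $1/(q+1)$-selectable one (Theorem 3). This part is short. It combines a description of the extreme stationary distributions with prices due to Kalantarzadeh and Pashkovich (2026) and MacRury, Nuti, and Vondrák (2026).

**Reusable products.** Let $\alpha_0$ be the best one-shot selectability when activation probabilities are small. The best ratio to the fluid relaxation for reusable products lies between $\psi(\alpha_0)$ and $\alpha_0$ (Theorem 4). The upper bound is a converse to the reduction of ANN.

Table 1 collects these results. The general reduction uses a recursion over feasible sets, and we make no polynomial-time claim for it. Appendix A discusses further related work.

**Table 1. Summary of results.**

| Setting | Guarantee | Main contribution | Section |
|---|---|---|---|
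| Any environment with an $\alpha$-selectable OCRS | $\psi(\alpha)$ | Every OCRS can be made stationary | 4.2 |
| Worst such environment, $\alpha\to0$ | $O(\psi(\alpha))$ | The loss has optimal order | 4.3 |
| All matroids | $1/2$ | Optimal; conjectured by ANN | 5 |
| $q$-matchoids | $1/(q+1)$ | Matches the OCRS of MacRury et al. | 5 |
| Reusable products, any environment | In $[\psi(\alpha_0),\alpha_0]$ | Reductions in both directions | 6 |

## 2. Preliminaries and Notation

**General setting.** A *downset* is a nonempty family of sets that is closed under taking subsets. A *feasibility environment* is a finite set $E$ together with a downset $\mathcal F\subseteq2^E$. Its polytope is $\mathcal P=\operatorname{conv}\{\mathbf 1_S:S\in\mathcal F\}$. We write $T+e$ for $T\cup\{e\}$, $T-e$ for $T\setminus\{e\}$, and $w(T)$ for $\sum_{e\in T}w_e$.

Fix $x\in(0,1]^E$; elements with $x_e=0$ are always deleted. We assume $x\in\mathcal P$ only when we say so. The active set $R$ contains each $e$ independently with probability $x_e$, and $\pi_x$ denotes its distribution. For a distribution $\mu$ on $\mathcal F$, put
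$$p_e(\mu)=\mathbb P_{S\sim\mu}[e\in S],\qquad w(\mu)=\sum_ew_e\,p_e(\mu).$$

**Definition 1 (Schemes).** An OCRS learns the elements and their activations one at a time, and irrevocably selects a feasible subset of $R$. It is *$c$-selectable at $x$* if, for every order fixed in advance, it selects each $e$ with probability at least $cx_e$. It is *$c$-selectable* if this holds at every $x\in\mathcal P$. An *order-aware* scheme is also told the order in advance. A *stationary* scheme has the same output distribution for all orders.

**Definition 2 (Distributions).** A distribution $\mu$ on $\mathcal F$ is *sequential at $x$* for an order $\sigma$ if, for every $e$,
$$\mathbb P_\mu\big[e\in S\ \big|\ S\cap\{\text{elements before }e\text{ in }\sigma\}\big]\le x_e .$$
It is *stationary at $x$* if $\mathbb P_\mu[e\in S\mid S-e]\le x_e$ for every $e$. Equivalently,
$$(1-x_e)\,\mu(T+e)\le x_e\,\mu(T)\qquad\text{for all }e\in E,\ T\subseteq E-e. \tag{1}$$

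Each of these conditions defines a polytope of distributions. A stationary distribution is sequential for every order.

The output of an online algorithm is sequential, because the activation of $e$ is independent of earlier decisions. Conversely, a sequential $\mu$ is implemented by accepting an active $e$ with probability
$$\mathbb P_\mu[e\in S\mid\text{decisions so far}]\,/\,x_e .$$
If $\mu$ is stationary, this rule works in every order. It works even when an adversary picks the next element after seeing all past activations and decisions, since $\mathbb P_\mu[S=T\mid\text{decisions so far}]$ remains a martingale for each $T$. Finally, the output of an S-OCRS is stationary, as one sees by placing $e$ last. This characterization is due to ANN (Section 3.2).

The optimal order-aware and stationary selectabilities at $x$ are thus
$$\alpha(\mathcal F,x)=\min_\sigma\ \max_{\nu\text{ sequential for }\sigma}\ \min_e\frac{p_e(\nu)}{x_e},\qquad \beta(\mathcal F,x)=\max_{\mu\text{ stationary}}\ \min_e\frac{p_e(\mu)}{x_e}.$$
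Clearly $\beta(\mathcal F,x)\le\alpha(\mathcal F,x)$. We write $\alpha(\mathcal F)$ and $\beta(\mathcal F)$ for the infima over $x\in\mathcal P$.

A distribution that is stationary at $x'\le x$ is also stationary at $x$. Hence
$$\beta(\mathcal F,x)\ge(1-\delta)\,\beta(\mathcal F,(1-\delta)x)\qquad\text{for }\delta\in(0,1). \tag{2}$$
This will let us assume that all $x_e<1$.

## 3. Stationary Distributions: Thinning, Duality & Truncations

We use three elementary tools. The first also appears in ANN's analysis of matroids, and the second is the duality of Lee and Singla (2018).

**Lemma 1 (Thinning).** *Let $\mu$ be stationary at $y$. Draw $S\sim\mu$ and keep each $e\in S$ independently with probability $s_e$. The result is stationary at $(s_ey_e)_e$ and has marginals $s_ep_e(\mu)$. The same holds with “sequential for $\sigma$” in place of “stationary”.*

*Proof.* Condition on $S-e$ and on all coins except that of $e$. Then $e$ survives with probability at most $s_ey_e$. The thinned set outside $e$ is a function of what we conditioned on, so the bound persists after averaging. In the sequential case, condition only on the part of $S$ before $e$ and on its coins. ∎

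**Lemma 2 (Duality).** *If $\mathcal K$ is a nonempty compact convex set of distributions on $\mathcal F$, then*
$$\max_{\mu\in\mathcal K}\min_e\frac{p_e(\mu)}{x_e}=\inf_{w>0}\ \max_{\mu\in\mathcal K}\frac{w(\mu)}{w\cdot x}.$$

*Proof.* The inner minimum on the left is the minimum of $w(\mu)$ over the simplex $\{w\ge0:w\cdot x=1\}$. Apply the minimax theorem, and use continuity in $w$ to restrict to positive vectors. ∎

For a downset $\mathcal D\subseteq\mathcal F$, the *truncation* $\mu_{\mathcal D}$ is the distribution of $R$ conditioned on $R\in\mathcal D$.

**Lemma 3 (Truncations).** *If all $x_e<1$, the stationary distributions at $x$ are exactly the mixtures of truncations. Moreover,*
$$p_e(\mu_{\mathcal D})=x_e\cdot\mathbb P_{S\sim\mu_{\mathcal D}}[S+e\in\mathcal D]. \tag{3}$$

*Proof.* Condition (1) says that $f=\mu/\pi_x$ is nonincreasing under inclusion. This holds for truncations and their mixtures. Conversely, $f=\int_0^\infty\mathbf 1\{f>s\}\,ds$, and each nonempty family $\{f>s\}$ is a downset in $\mathcal F$.

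Given $S-e=T$, a sample from $\mu_{\mathcal D}$ contains $e$ with probability $x_e$ if $T+e\in\mathcal D$, and with probability $0$ otherwise. Averaging over $T$ gives (3). ∎

## 4. S-OCRS via the Nested Maximum-Entropy Principle

Our reduction follows a four-step template.

1. Fix weights $w$, as Lemma 2 allows, and convert them into temperatures.
2. Form a one-parameter family of nested Gibbs distributions, with objective value $\Phi(t)$.
3. Bound the growth of $\Phi$ from above by the value of the best stationary distribution.
4. Bound $\Phi$ from below using the given online scheme.

Section 4.1 develops the distributions and Section 4.2 carries out the template. Section 4.3 shows that the loss has the right order.

### 4.1 Nested Gibbs distributions

Let $E=\{1,\dots,n\}$. For a set $S$, write $S_{<e}=S\cap\{1,\dots,e-1\}$ and $S_{\le e}=S\cap\{1,\dots,e\}$. Fix *temperatures* $\tau_e>0$ and *activities* $z_e>0$. For a distribution $\nu$ on $\mathcal F$, let $X_e=\mathbf 1\{e\in S\}$ and
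$$J(\nu)=\sum_e\tau_e\Big(H_\nu(X_e\mid S_{<e})+p_e(\nu)\ln z_e\Big).$$
Here $H_\nu$ is conditional entropy with natural logarithms.

A backward recursion maximizes $J$. Put $V_{n+1}(T)=0$ for $T\in\mathcal F$ and $V_{n+1}(T)=-\infty$ otherwise. For $T\subseteq\{1,\dots,e-1\}$, put
$$V_e(T)=\tau_e\ln\Big(\exp\big(V_{e+1}(T)/\tau_e\big)+z_e\exp\big(V_{e+1}(T+e)/\tau_e\big)\Big). \tag{4}$$
By backward induction, $V_e(T)$ is finite exactly when $T\in\mathcal F$. Also, $V_e$ is nonincreasing under inclusion. This holds for $V_{n+1}$ because $\mathcal F$ is a downset, and (4) preserves it.

**Definition 3 (Nested Gibbs distribution).** Build $S$ in the order $1,\dots,n$. Given $S_{<e}$, exclude or include $e$ with probabilities proportional to the two terms inside the logarithm in (4), with $T=S_{<e}$. Call the resulting distribution $\mu$.

The distribution $\mu$ has support $\mathcal F$. For every $S\in\mathcal F$, its conditional probabilities satisfy
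$$\tau_e\ln\mu(X_e\mid S_{<e})=\tau_eX_e\ln z_e+V_{e+1}(S_{\le e})-V_e(S_{<e}). \tag{5}$$
With equal temperatures, $\mu$ is an ordinary Gibbs distribution of the kind used by ANN.

**Lemma 4 (Variational formula).** *Every $\nu$ on $\mathcal F$ satisfies $J(\nu)\le V_1(\emptyset)$, with equality for $\nu=\mu$. Furthermore,*
$$\frac{\partial V_1(\emptyset)}{\partial\ln z_e}=\tau_e\,p_e(\mu).$$

*Proof.* Summing (5) over $e$ gives $\sum_e\tau_eX_e\ln z_e=V_1(\emptyset)+\sum_e\tau_e\ln\mu(X_e\mid S_{<e})$. Hence
$$J(\nu)=V_1(\emptyset)-\sum_e\tau_e\,\mathbb E_\nu\Big[\ln\frac{\nu(X_e\mid S_{<e})}{\mu(X_e\mid S_{<e})}\Big].$$
Each expectation is a conditional relative entropy. It is nonnegative, and it vanishes for $\nu=\mu$.

Now hold $\mu$ fixed and vary the activities. Then $J(\mu)$ is affine in $(\ln z_e)_e$, with slopes $\tau_ep_e(\mu)$. It lies below the smooth function $V_1(\emptyset)$ and touches it at the original activities. The gradients therefore agree there. ∎

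The next lemma is the link between one arrival order and all of them.

**Lemma 5 (Increasing temperatures give stationarity).** *If $\tau_1\le\dots\le\tau_n$, then $\mu$ is stationary at the vector $y$ with $y_e=z_e/(1+z_e)$.*

*Proof.* Divide (5) by $\tau_e$ and sum over $e$. For $S\in\mathcal F$, this gives
$$\ln\mu(S)=\sum_{e\in S}\ln z_e-\frac{V_1(\emptyset)}{\tau_1}+\sum_{e=1}^{n-1}\Big(\frac1{\tau_e}-\frac1{\tau_{e+1}}\Big)V_{e+1}(S_{\le e}).$$
The coefficients in the last sum are nonnegative, and each $V_{e+1}(S_{\le e})$ is nonincreasing in $S$. So $\mu(T+f)\le z_f\,\mu(T)$ whenever $f\notin T$ and $T+f\in\mathcal F$. If $T+f\notin\mathcal F$, the left side is zero. This is (1) at $y$. ∎

### 4.2 Positive result: every OCRS can be made stationary

**Theorem 1 (Universal reduction).** *For every feasibility environment $(E,\mathcal F)$ and every $x\in(0,1]^E$,*
$$\psi\big(\alpha(\mathcal F,x)\big)\ \le\ \beta(\mathcal F,x)\ \le\ \alpha(\mathcal F,x).$$
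*In particular, every environment with an $\alpha$-selectable OCRS, order-aware or not, has a $\psi(\alpha)$-selectable S-OCRS.*

The statement holds separately at each $x$. It therefore also applies to schemes for scaled polytopes and for relaxations of $\mathcal P$.

*Proof.* Only the first inequality needs proof. Let $\alpha=\alpha(\mathcal F,x)$, and assume $\alpha>0$. By Lemma 1, $\alpha(\mathcal F,(1-\delta)x)\ge\alpha$. By (2) and the monotonicity of $\psi$, we may therefore assume that all $x_e<1$.

**Step (i): Weights and temperatures.** Fix $w>0$, and let
$$W=w\cdot x,\qquad B=\max\{w(\mu):\mu\text{ stationary at }x\}.$$
Every singleton is feasible because $\alpha>0$. Truncating to $\{\emptyset,\{e\}\}$ shows $B>0$, and clearly $B\le W$. By Lemma 2, it suffices to prove $B\ge\psi(\alpha)W$.

Put
$$\ell_e=-\ln(1-x_e),\qquad \tau_e=w_ex_e/\ell_e,$$
and number the elements so that $\tau_1\le\dots\le\tau_n$. For small $x_e$, the temperature is close to the weight.

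**Step (ii): A family of nested Gibbs distributions.** For $t>0$, let
$$z_e(t)=\exp(t\ell_e)-1,\qquad y_e(t)=\frac{z_e(t)}{1+z_e(t)}=1-(1-x_e)^t .$$
The function $y_e$ is increasing and concave, with $y_e(0)=0$ and $y_e(1)=x_e$. Thus
$$tx_e\le y_e(t)\le x_e\quad(t\le1),\qquad\qquad x_e\le y_e(t)\le tx_e\quad(t\ge1). \tag{6}$$

Let $\mu_t$ be the nested Gibbs distribution with activities $z(t)$, and let $\Phi(t)$ be the corresponding value $V_1(\emptyset)$. By Lemma 5, $\mu_t$ is stationary at $y(t)$. By (4), $\Phi(t)\to0$ as $t\to0$. Since $\frac{d}{dt}\ln z_e(t)=\ell_e/y_e(t)$, Lemma 4 gives
$$\Phi'(t)=\sum_ew_e\,p_e(\mu_t)\,\frac{x_e}{y_e(t)}. \tag{7}$$

**Step (iii): The stationary value bounds $\Phi$ from above.** We bound (7) in three ways.

- For every $t$, stationarity at $y(t)$ gives $p_e(\mu_t)\le y_e(t)$. So $\Phi'(t)\le W$.
- For $t\le1$, the distribution $\mu_t$ is stationary at $x$, and $x_e/y_e(t)\le1/t$ by (6). So $\Phi'(t)\le B/t$.
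- For $t\ge1$, thin $\mu_t$ with retention probabilities $x_e/y_e(t)$. By Lemma 1 the result is stationary at $x$, and its expected weight is exactly (7). So $\Phi'(t)\le B$.

Use these bounds on $(0,B/W]$, $[B/W,1]$, and $[1,t]$, respectively. For $t\ge1$ we obtain
$$\Phi(t)\le B+B\ln(W/B)+B(t-1)=B\big(t+\ln(W/B)\big). \tag{8}$$

**Step (iv): The online value bounds $\Phi$ from below.** Let $\nu$ be sequential for the order $1,\dots,n$, with $p_e(\nu)\ge\alpha x_e$ for every $e$. Fix $t\ge1$. With $h$ denoting binary entropy, define
$$g_e(a)=h(a)+a\ln z_e(t).$$
Since $z_e(1)=x_e/(1-x_e)$, we have $h(x_e)+x_e\ln z_e(1)=\ell_e$. By (6),
$$g_e(x_e)=\ell_e+x_e\int_1^t\frac{\ell_e}{y_e(s)}\,ds\ \ge\ \ell_e(1+\ln t).$$
The function $g_e$ is concave and $g_e(0)=0$. Hence, for $0\le a\le x_e$,
$$\tau_e\,g_e(a)\ \ge\ \tau_e\,\frac a{x_e}\,g_e(x_e)\ \ge\ w_e\,a\,(1+\ln t).$$
Apply this to the random variable $a_e=\mathbb P_\nu[e\in S\mid S_{<e}]$. It is at most $x_e$ and has mean $p_e(\nu)$. Lemma 4 gives
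$$\Phi(t)\ \ge\ J(\nu)=\sum_e\tau_e\,\mathbb E_\nu[g_e(a_e)]\ \ge\ \alpha W(1+\ln t). \tag{9}$$

**Step (v): Conclusion.** Let $G=\alpha W/B$. If $G\le1$, we are done. Otherwise take $t=G$ in (8) and (9), and divide by $B$:
$$G(1+\ln G)\le G+\ln(G/\alpha).$$
This says $(G-1)\ln G\le\ln(1/\alpha)$. Hence $G\le\Gamma(\alpha)$, which is $B\ge\psi(\alpha)W$. ∎

**Remark (One construction suffices).** The proof uses $B$ only as an upper bound on the weights of the distributions $\mu_t$, thinned when $t>1$. We could have defined $B$ as the supremum of those weights. By Lemma 2, when all $x_e<1$, the witness can thus be chosen in the closed convex hull of thinned nested Gibbs distributions. The given OCRS enters only in the analysis.

The theorem also shows that the simplest online algorithms suffice for any fixed linear objective.

**Corollary 1 (Greedy algorithms are universal).** *Suppose all $x_e<1$, and let $w\ge0$. There is a downset $\mathcal D\subseteq\mathcal F$ with the following property. Start from the empty set and accept each active element that keeps the selection in $\mathcal D$. Under any order, including one adapted to past observations, the expected weight is at least $\frac12\psi(\alpha(\mathcal F,x))\,w\cdot x$.*

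*Proof.* Choose $\mathcal D$ to maximize $B=w(\mu_{\mathcal D})$. By Lemma 3 and Theorem 1, $B\ge\psi(\alpha(\mathcal F,x))\,w\cdot x$.

Let $T\in\mathcal D$ be nonempty. Removing all supersets of $T$ from $\mathcal D$ leaves a downset, whose truncation has expected weight at most $B$. Hence $\mathbb E[w(R)\mid T\subseteq R\in\mathcal D]\ge B$. This also holds for $T=\emptyset$. Under this conditioning, an element $e\notin T$ is present with probability at most $x_e$, and only if $T+e\in\mathcal D$. So
$$w(T)+\sum_{e\notin T:\ T+e\in\mathcal D}w_ex_e\ \ge\ B .$$

Now let $T$ be the greedy output. Every element in the sum was addable when it arrived. Also $\mathbb E[w(T)]=\sum_ew_ex_e\,\mathbb P[e\text{ is addable on arrival}]$. Taking expectations in the display gives $2\,\mathbb E[w(T)]\ge B$. ∎

### 4.3 Negative result: the loss has optimal order

**Theorem 2 (Separation).** *For every sufficiently large integer $k$, with $K=k^{16k}$, there is an environment on $K^2$ elements such that:*

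1. *it has an $a$-selectable OCRS that does not know the order, where $a=k/(8K)$;*
2. *every S-OCRS for it has selectability at most $86/K$.*

From the definition of $\Gamma$ we have $\Gamma(a)\le16k+1\le17k$. So $86/K=O(\psi(a))$, and Theorem 1 is tight up to an absolute constant along this sequence $a\to0$.

**The construction.** We start from the block example of ANN, which has $K$ blocks of $K$ elements each. We then add feasible sets that an online algorithm can exploit but a stationary one cannot.

Take a complete rooted tree of depth $4k$ in which every internal node has $k^2$ children. It has at most $2k^{8k}=2\sqrt K$ non-root nodes. Let $\Sigma$ be a set of $kK$ labels, consisting of the non-root nodes and additional blank labels. For each *seed* $s\in\{1,\dots,K^3\}$ we will choose a map $\phi_s:E\to\Sigma$.

A set $S$ is an *$s$-chain* if $\phi_s$ maps it injectively to nodes on one root-to-leaf path. Let $\mathcal F$ consist of all subsets of blocks and all $s$-chains, over all seeds. This is a downset, and all its members have size at most $K$.

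The *$s$-walk* starts at the root and reads a sequence of distinct elements. It accepts $e$ if $\phi_s(e)$ is a child of the current node, and then moves to that child. The accepted elements form an $s$-chain.

**Lemma 6.** *For large $k$, the maps can be chosen so that:*

- *(a) $|\phi_s^{-1}(v)|\le2K/k$ for every seed $s$ and node $v$;*
- *(b) each set of $12$ elements is mapped entirely to nodes by at most $9$ seeds;*
- *(c) for each sequence of at most $2K$ distinct elements, the $s$-walk accepts the last element for at least a $k/(4K)$ fraction of the seeds.*

We first prove the theorem, and give the probabilistic proof of the lemma in Appendix B.1.

*Proof of Theorem 2.* **The OCRS.** Choose a uniformly random seed $s$, and run the $s$-walk on the active elements. Every $x\in\mathcal P$ has $\sum_ex_e\le K$. Fix an order and condition on $e$ being active. By Markov's inequality, with probability at least $1/2$ fewer than $2K$ active elements precede $e$. The seed is independent of the activations, so (c) shows that $e$ is accepted with probability at least $k/(8K)$.

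**The stationary bound.** Let $x_e=1/K$ for all $e$. This point lies in $\mathcal P$, since it is the average of the blocks.

For $|T|<12$, put $C(T)=\emptyset$. For $|T|\ge12$, let $C(T)$ be the union of the following sets:

- the block containing $T$, if there is one;
- for each seed $s$ for which $T$ is an $s$-chain, all elements that $\phi_s$ maps to an ancestor of the deepest node of $\phi_s(T)$.

By (a) and (b),
$$|C(T)|\le K+9\cdot4k\cdot\frac{2K}k=73K .$$

Suppose $S\in\mathcal F$ has at least $13$ elements. If $S$ lies in a block, every $e\in S$ belongs to $C(S-e)$. If $S$ is an $s$-chain, this holds for every element but the deepest. So every $S\in\mathcal F$ satisfies
$$|S|\le12+\big|\{e\in S:e\in C(S-e)\}\big| .$$

Let $\mu$ be stationary at $x$. By (1), $\mu(T+e)\le\mu(T)/(K-1)$ for $e\notin T$. Therefore
$$\mathbb E_\mu|S|\ \le\ 12+\sum_T\ \sum_{e\in C(T)\setminus T}\mu(T+e)\ \le\ 12+\frac{73K}{K-1}\ \le\ 86 .$$
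Since $\sum_ex_e=K$, the selectability of $\mu$ is at most $86/K$. ∎

## 5. Beyond Nested Maximum Entropy: Matroids & Matchoids

Theorem 1 turns the $1/2$-selectable matroid OCRS of Lee and Singla (2018) into a $1/4$-selectable S-OCRS. With more structure, the loss can be avoided.

A *$q$-matchoid* is given by matroids $M_h$ on sets $E_h$ that cover $E$, with each element in at most $q$ of these sets. A set $S$ is feasible if $S\cap E_h$ is independent in $M_h$ for every $h$. Examples are intersections of $q$ matroids and matchings in hypergraphs of rank $q$.

**Theorem 3 (S-OCRS for matroids and matchoids).** *Let $\mathcal F$ be a $q$-matchoid. Suppose the restriction of $x$ to $E_h$ lies in the independence polytope of $M_h$ for every $h$. Then $\beta(\mathcal F,x)\ge1/(q+1)$. In particular, every matroid has a $1/2$-selectable S-OCRS.*

The constant $1/2$ is optimal already for rank one. ANN attained it for weakly Rayleigh matroids, showed that not all matroids belong to that class, and conjectured the general case. Theorem 3 also contains their result for rank-$q$ hypergraph matchings.

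We need prices due to Kalantarzadeh and Pashkovich (2026) and MacRury, Nuti, and Vondrák (2026). Given nonnegative prices $(c_{h,e})_{e\in E_h}$, a *level* of $M_h$ is a maximal set $L\subseteq E_h$ on which $c_{h,\cdot}$ has a constant value $c_L$. Let $M_L$ be the matroid obtained from $M_h$ by contracting all higher-priced elements and restricting to $L$. Let $r_L$ be its rank function. Write
$$c_e=\sum_{h:\,e\in E_h}c_{h,e},\qquad u_e=x_e(w_e-c_e)^+ .$$

**Lemma 7 (Prices).** *Under the hypothesis of Theorem 3, for every $w>0$ there are nonnegative prices such that:*

- *(a) $u(X)\le c_L\,r_L(X)$ for every level $L$ of every $M_h$ and every $X\subseteq L$;*
- *(b) $\sum_{e\in E_h}c_{h,e}x_e\le u(E_h)$ for every $h$.*

For completeness, Appendix B.2 proves this with a version of the convex program of MacRury et al.

*Proof of Theorem 3.* By (2), assume all $x_e<1$. Fix $w>0$ and the prices from Lemma 7. Let $\mathcal D$ consist of the sets $S$ such that $u_e>0$ for all $e\in S$, and $S\cap L$ is independent in $M_L$ for every level $L$ of every $M_h$. This is a downset. It lies in $\mathcal F$, because a union of independent sets of the successive minors of $M_h$ is independent in $M_h$.

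Fix $S\in\mathcal D$. If $u_e>0$ and $S+e\notin\mathcal D$, then $e$ lies in the closure of $S\cap L$ in $M_L$ for some level $L$. That closure has rank $|S\cap L|$. By (a),
$$\sum_{e:\ S+e\notin\mathcal D}u_e\ \le\ \sum_h\ \sum_{L\text{ a level of }M_h}c_L\,|S\cap L|=c(S).$$
Now draw $S\sim\mu_{\mathcal D}$. Using (3),
$$w(\mu_{\mathcal D})=\mathbb E[c(S)]+\sum_eu_e\,\mathbb P[S+e\in\mathcal D]\ \ge\ u(E).$$
On the other hand, (b) gives
$$w\cdot x\ \le\ u(E)+\sum_ec_ex_e\ \le\ u(E)+\sum_hu(E_h)\ \le\ (q+1)\,u(E).$$
The distribution $\mu_{\mathcal D}$ is stationary by Lemma 3, so Lemma 2 completes the proof. ∎

## 6. Application to Bayesian Online Allocation of Reusable Products

### 6.1 The model and its fluid relaxation

We use the model of ANN (Section 7). There is a set $E$ of products and a finite downward-closed family $\mathcal N\subseteq\mathbb Z_{\ge0}^E$. The vector counting the units in use must always lie in $\mathcal N$.

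Requests of finitely many types $i$ arrive in independent Poisson processes with rates $\lambda_i$. A request is either rejected or given one unit of some product $e$. In the latter case it earns $r_{ie}\ge0$ and holds the unit for an independent exponential time with mean $d_{ie}>0$. The reward of a policy is the limit inferior of its expected reward per unit time.

The fluid relaxation is
$$\mathrm{FLP}=\max\Big\{\sum_{i,e}r_{ie}y_{ie}\ :\ y\ge0,\ \ \sum_ey_{ie}\le\lambda_i\ \ \forall i,\ \ \Big(\sum_id_{ie}y_{ie}\Big)_{e\in E}\in\operatorname{conv}(\mathcal N)\Big\}.$$
ANN show that FLP bounds the reward of every policy, including those that know all future arrivals. Let $\rho(\mathcal N)$ be the infimum, over instances with $\mathrm{FLP}>0$, of the supremum online reward divided by FLP.

The *$n$-split* of $\mathcal N$ replaces each product by $n$ clones. Its feasible family $\mathcal F_n$ consists of the sets of clones whose count vector lies in $\mathcal N$. Write $\mathcal P_n$ for its polytope. The one-shot selectability for small activation probabilities is
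$$\alpha_0(\mathcal N)=\lim_{\delta\downarrow0}\ \inf\big\{\alpha(\mathcal F_n,x):\ n\ge1,\ x\in\mathcal P_n,\ \|x\|_\infty\le\delta\big\}.$$
Define $\beta_0(\mathcal N)$ in the same way, with $\beta$ in place of $\alpha$.

### 6.2 OCRSs are necessary and sufficient for admission control

**Theorem 4 (Reusable versus one-shot allocation).** *For every $\mathcal N$,*
$$\psi\big(\alpha_0(\mathcal N)\big)\ \le\ \beta_0(\mathcal N)\ \le\ \rho(\mathcal N)\ \le\ \alpha_0(\mathcal N).$$
*If $\mathcal N$ is a set family $\mathcal F$, so that each product has one unit, then also*
$$\tfrac12\,\psi\big(\alpha(\mathcal F)\big)\ \le\ \rho(\mathcal F)\ \le\ \alpha(\mathcal F).$$

The inequality $\beta_0\le\rho$ is the reduction of ANN, which we reprove in a few lines using truncations. The outer inequalities are new.

*Proof.* **Positive result.** Theorem 1 and the continuity and monotonicity of $\psi$ give $\psi(\alpha_0)\le\beta_0$.

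Let $y$ be an optimal fluid solution, with loads $x_e=\sum_id_{ie}y_{ie}$. Delete products with zero load, and put $w_e=\sum_ir_{ie}y_{ie}/x_e$. Then $w\cdot x=\mathrm{FLP}$.

Let $n$ be at least the largest coordinate occurring in $\mathcal N$. Give each clone of $e$ weight $w_e$ and activation probability $x_e/(n+x_e)$, and call the activation vector $x^{(n)}$. It lies in $\mathcal P_n$. Indeed, draw a vector of $\mathcal N$ with mean $x$ and represent it by uniformly random clones. This gives marginals $x_e/n$, which dominate $x^{(n)}$.

By Lemma 3, some downset $\mathcal D\subseteq\mathcal F_n$ satisfies
$$w(\mu_{\mathcal D})\ \ge\ \beta(\mathcal F_n,x^{(n)})\sum_ew_ex_e\,\frac n{n+x_e}. \tag{10}$$

Use the following policy. A type-$i$ request proposes product $e$ with probability $y_{ie}/\lambda_i$, and picks a uniformly random clone of it. The request is admitted if that clone is free and adding it keeps the occupied set in $\mathcal D$.

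The occupied clones and the types holding them form a finite irreducible Markov chain. A permitted addition of type $i$ to a clone of $e$ has rate $y_{ie}/n$, and the reverse transition has rate $1/d_{ie}$. By detailed balance, the stationary probability of a state is proportional to the product of $y_{ie}d_{ie}/n$ over its occupied clones.

Summing over types gives a factor $x_e/n$ for each occupied clone of $e$. These are the odds of $x^{(n)}$, so the occupied set has distribution $\mu_{\mathcal D}$. An occupied clone of $e$ is held by type $i$ with probability $y_{ie}d_{ie}/x_e$. Long-run admission and departure rates agree, so a clone $c$ of $e$ admits type $i$ at rate $p_c(\mu_{\mathcal D})\,y_{ie}/x_e$. The reward of the policy is therefore $w(\mu_{\mathcal D})$.

Letting $n\to\infty$ in (10) gives $\rho\ge\beta_0$. For a set family, take $n=1$ instead. Since $x_e\le1$, we get $\rho\ge\beta(\mathcal F)/2\ge\psi(\alpha(\mathcal F))/2$.

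**Negative result.** Both upper bounds follow from Lemma 8 below. ∎

**Lemma 8 (Durations can encode an arrival order).** *If $x\in\mathcal P_n$ and $\|x\|_\infty\le\delta$, then $\rho(\mathcal N)\le(1+\delta)\,\alpha(\mathcal F_n,x)$. For a set family and $n=1$, the factor $1+\delta$ can be dropped.*

The idea is to give each clone its own request type, with widely separated durations. A type with long durations behaves as if it had arrived before the types with short ones. The proof is in Appendix B.3.

### 6.3 Applications to environments in this paper

Splitting a $q$-matchoid adds parallel elements to its matroids, so the result is again a $q$-matchoid. Theorems 3 and 4 give $\rho\ge1/(q+1)$. In particular, reusable products under **any matroid constraint** admit a $(1/2-\varepsilon)$-competitive policy against the omniscient benchmark.

ANN's results on assortment optimization and posted pricing assume only an $\alpha$-selectable S-OCRS for every split, and they yield ratio $\alpha-\varepsilon$. By Theorem 1, an ordinary $\alpha$-selectable OCRS for every split now yields ratio $\psi(\alpha)-\varepsilon$ in both models.

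## 7. Conclusion & Future Directions

Every OCRS can be made stationary at a cost that depends only on its selectability, and we determined the worst-case order of that cost. Under homogeneous arrivals, the existence of constant-factor policies for reusable products is therefore a question about ordinary OCRSs.

Several questions remain. We do not know whether the $\sqrt\varepsilon$ loss in $\psi(1-\varepsilon)$ is necessary. The OCRS in Theorem 2 needs the order to be independent of its seed, so the gap between stationary schemes and schemes for adaptive orders may be smaller than $\Gamma$. Our results do not cover an almighty adversary, who sees future activations and the algorithm's random bits. Finally, it would be useful to know when nested Gibbs distributions can be sampled efficiently.

## Appendix A. Further related work

**General downward-closed constraints.** Rubinstein (2016), Rubinstein and Singla (2026), and Zhang (2026) prove prophet inequalities with polylogarithmic losses in the number of elements. The closest analysis to ours is Zhang's for binary values. He bounds an exponential moment of the offline optimum by the online value and then optimizes a free parameter, much as we do with (8) and (9). His result concerns binary values and a loss depending on the number of elements. Ours handles all weights at once, produces a stationary scheme, and has no dependence on that number.

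**Lower bounds and knowledge of the order.** Block examples go back to Babaioff, Immorlica, and Kleinberg (2007). Using small intersections to force a commitment, as Lemma 6(b) does, parallels the code-based constructions of Rubinstein and Singla and of Zhang. Ezra and Garbuz (2023) compare order-aware and order-unaware algorithms order by order, and find gaps that grow with the ground set. We compare worst-case guarantees over orders.

**Entropy-regularized recursions.** Recursion (4) and Lemma 4 are standard in maximum causal entropy (Ziebart, Bagnell, and Dey 2010). Nested partition functions with several temperatures appear in nested logit models (McFadden 1978) and in spin-glass theory (Ruelle 1987). What we add is the stationarity property of Lemma 5 and its use in the reduction.

**Loss networks.** Admitting a request whenever the state stays in a downset is a coordinate-convex policy (Foschini and Gopinath 1983). The product form used in Section 6 is classical (Kelly 1991). Bonald, Jonckheere, and Proutière (2004) use decompositions of reversible policies similar to Lemma 3.

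## Appendix B. Deferred Proofs and Technical Details

### B.1 Proof of Lemma 6 (Random maps)

Choose all values $\phi_s(e)$ independently and uniformly from $\Sigma$. We show that each property fails with probability tending to zero as $k\to\infty$.

**(a)** The size of $\phi_s^{-1}(v)$ is binomial with mean $K/k$. By Chernoff's bound, it exceeds $2K/k$ with probability at most $\exp(-K/(3k))$. There are at most $2K^{7/2}$ pairs $(s,v)$.

**(b)** An element is mapped to a node with probability at most $2\sqrt K/(kK)\le K^{-1/2}$. Take a union bound over $12$ elements and $10$ seeds. The failure probability is at most $K^{24}\cdot K^{30}\cdot K^{-60}=K^{-6}$.

**(c)** Fix a sequence and a seed. The labels of the elements are independent. Given the past, each element is accepted with probability $k^2/(kK)=k/K$, unless the walk is at a leaf.

The expected number of acceptances before the last element is thus at most $2k$. By Markov's inequality, the walk has reached depth $4k$ with probability at most $1/2$. So the last element is accepted with probability at least $k/(2K)$.

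The $K^3$ seeds are independent. By Chernoff's bound, fewer than a $k/(4K)$ fraction of them accept with probability at most $\exp(-kK^2/16)$. There are at most $2K\cdot K^{4K}$ sequences, so a union bound finishes the proof. ∎

### B.2 Proof of Lemma 7 (Prices)

Let $r_h$ be the rank function of $M_h$, and put $A_h(s)=\{e\in E_h:c_{h,e}>s\}$. Minimize
$$\sum_h\int_0^\infty s\,r_h\big(A_h(s)\big)\,ds\ +\ \frac12\sum_ex_e\big((w_e-c_e)^+\big)^2$$
over all nonnegative prices.

The objective is continuous. No $M_h$ has a loop, because $x>0$ lies in its polytope. The $h$-th integral is therefore at least $\frac12\max_ec_{h,e}^2$, so a minimizer exists. The second term is continuously differentiable, with partial derivative $-u_e$ in $c_{h,e}$. We perturb a minimizer in two ways.

**(a)** Let $L$ be a level of $M_h$ and $X\subseteq L$. Raise $c_{h,e}$ by a small $\varepsilon$ for $e\in X$. The set $A_h(s)$ changes only for $s\in[c_L,c_L+\varepsilon)$, where it gains $X$ and its rank grows by $r_L(X)$. The objective changes by
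$$\varepsilon\big(c_L\,r_L(X)-u(X)\big)+o(\varepsilon).$$
This must be nonnegative, which proves (a).

**(b)** Lower every positive price of $M_h$ by a small $\varepsilon$. The $h$-th integral becomes $\int_\varepsilon^\infty(s-\varepsilon)\,r_h(A_h(s))\,ds$, where $A_h$ refers to the original prices. So it falls by $\varepsilon\int_0^\infty r_h(A_h(s))\,ds+o(\varepsilon)$. The second term rises by at most $\varepsilon\,u(E_h)+o(\varepsilon)$. Minimality and the rank constraints on $x$ give
$$u(E_h)\ \ge\ \int_0^\infty r_h(A_h(s))\,ds\ \ge\ \int_0^\infty x(A_h(s))\,ds=\sum_{e\in E_h}c_{h,e}x_e .\qquad∎$$

### B.3 Proof of Lemma 8 (Durations can encode an arrival order)

Write $\rho=\rho(\mathcal N)$, and assume $\rho>0$. Fix an order of the clones with $x_j>0$, and number them $1,\dots,m$ accordingly. Let $e(j)$ be the product of clone $j$. Fix weights $w>0$ and a small $\eta\in(0,\rho)$.

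**The instance.** Create one request type for each $j$. Its durations have mean $d_j=\eta^j$, and its arrival rate is $\lambda_j=x_j/d_j$. It earns $w_jd_j$ from product $e(j)$ and nothing from any other product.

Serving every type with its own product is feasible in the fluid relaxation, because $x\in\mathcal P_n$. So $\mathrm{FLP}\ge w\cdot x$, and some online policy earns at least $(\rho-\eta)\,w\cdot x$.

Let $N_j$ be the number of type-$j$ requests holding product $e(j)$. The vector $N$ takes values in a finite set that does not depend on $\eta$, and $\{j:N_j\ge1\}\in\mathcal F_n$. Let $\nu_\eta$ be a subsequential limit, as the horizon grows, of the time-averaged distribution of $N$.

The numbers of admissions and departures differ by a bounded amount, and $N_j$ decreases at rate $N_j/d_j$. Hence
$$(\rho-\eta)\,w\cdot x\ \le\ \sum_jw_j\,\mathbb E_{\nu_\eta}[N_j]. \tag{11}$$

**A flow inequality.** Fix $j$, a value $a$ of $N_{<j}=(N_1,\dots,N_{j-1})$, and an integer $k\ge0$. Write $\nu_\eta(a,k)$ for the probability that $N_{<j}=a$ and $N_j=k$. Consider the set of states
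$$\{N_{<j}=a,\ N_j\ge k+1\}.$$
Along any trajectory, the numbers of entrances to and exits from this set differ by at most one.

Exits occur at long-run rate at least $(k+1)\,\nu_\eta(a,k+1)/d_j$. An entrance requires either a type-$j$ arrival while $(N_{<j},N_j)=(a,k)$, or a change in $N_{<j}$. Because the policy is online, the first event has long-run rate $\nu_\eta(a,k)\,x_j/d_j$. The second has rate at most $C/\eta^{j-1}$, for a constant $C$ independent of $\eta$. Multiplying by $d_j$ gives
$$(k+1)\,\nu_\eta(a,k+1)\le x_j\,\nu_\eta(a,k)+C\eta .$$
Let $\eta\to0$ along a subsequence on which $\nu_\eta$ converges to some $\nu$. Then
$$(k+1)\,\nu(a,k+1)\le x_j\,\nu(a,k). \tag{12}$$

**The one-shot scheme.** Summing (12) over $k\ge0$ gives $\mathbb E_\nu[N_j\mid N_{<j}]\le x_j$. So the distribution of $S=\{j:N_j\ge1\}$ is sequential at $x$ for the chosen order.

Summing (12) over $k\ge1$ and over $a$ gives $\mathbb E_\nu[N_j\mathbf 1\{N_j\ge2\}]\le x_j\,\mathbb P[j\in S]$. Hence
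$$\mathbb E_\nu[N_j]\le(1+\delta)\,\mathbb P[j\in S].$$
With (11), this yields $\mathbb E[w(S)]\ge\rho\,(w\cdot x)/(1+\delta)$. The weights and the order were arbitrary, so Lemma 2 gives $\alpha(\mathcal F_n,x)\ge\rho/(1+\delta)$.

For a set family and $n=1$, we have $N_j\le1$. Then $\mathbb E_\nu[N_j]=\mathbb P[j\in S]$, and the factor $1+\delta$ is not needed. ∎
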